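\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singularities without semiconcavity]{Generation and propagation of singularities for Hamilton-Jacobi equations without semiconcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that singularities, understood as points reached by more than one minimizer, propagate globally for Hamilton-Jacobi equations whose Hamiltonian is merely continuous and convex. Propagation takes place along continua in general, and along continuous paths when minimizers do not merge. Outside the Aubry set, the singular set has the Steenrod--Sitnikov homology of the domain, and in the absence of merging it is locally path-connected. These topological results also hold for the distance from a closed set in any complete geodesic metric on a manifold, sub-Riemannian metrics included. An example shows that homology cannot be replaced by homotopy type.
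\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $T>0$, set $Q=\,]0,T[\,\times\R^n$, and consider the Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
\partial_t u+H(t,x,D_xu)=0 & \text{in } Q,\\
u(0,\cdot)=u_0 & \text{in } \R^n.
\end{cases}
\end{equation}
By its solution we mean the value function
\begin{equation}\label{value}
u(t,x)=\inf_{\xi\in W^{1,1},\ \xi(t)=x}\left\{u_0(\xi(0))+\int_0^tL(s,\xi(s),\dot\xi(s))\,ds\right\},
\end{equation}
where $L$, possibly infinite, is the Legendre transform of $H$ in $p$. Under the usual hypotheses this is the viscosity solution. Our assumptions are the following.\medskip

\noindent{\bf (H)} $H$ is continuous on $[0,T]\times\R^n\times\R^n$ and convex in $p$. There are a constant $c_0$ and a nondecreasing function $\theta$ such that $-c_0\le H(t,x,p)\le\theta(|p|)$.\medskip

\noindent{\bf (U$_0$)} $u_0$ is Lipschitz continuous, and the function \eqref{value} is continuous.\medskip

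Minimizers then exist. The \emph{singular set} $\Sigma$ consists of the points of $Q$ for which \eqref{value} has more than one minimizer. We call $(t_0,x_0)\in[0,T[\,\times\R^n$ a \emph{cut point} if no minimizer with $\xi(t_0)=x_0$ is defined beyond time $t_0$. For a Tonelli Hamiltonian (of class $C^2$, superlinear, with $D_{pp}H>0$), $\Sigma$ is the set where $u$ is not differentiable.

Much is known in the Tonelli case. Singularities propagate locally along generalized characteristics \cite{AC}, and do so globally if $H$ is quadratic in $p$ \cite{A}. Global singular arcs for general Tonelli Hamiltonians were built in \cite{CC}; see \cite{CCHW1,CCHW2} for recent developments. Albano, Cannarsa and Sinestrari \cite{ACS} studied the initial time. They showed that $(0,y_0)$ is a cut point exactly when the proximal subdifferential of $u_0$ at $y_0$ is empty, and that such a point generates a singular characteristic if $H$ is quadratic.

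Propagation also determines the topology of $\Sigma$. A bounded open set has the homotopy type of the singular set of the distance from its boundary, in Euclidean space \cite{Li} and in Riemannian manifolds \cite{ACNS}. Cannarsa, Cheng and Fathi \cite{CCF} proved, for Tonelli Hamiltonians, that $\Sigma$ is locally contractible and homotopy equivalent to the complement of the Aubry set.

These proofs move points forward by a flow or by a sup-convolution, and they depend on the semiconcavity of $u$ at positive times. Semiconcavity is lost in general when $H$ is not smooth or $D_{pp}H$ degenerates. In sub-Riemannian geometry, moreover, the natural gradient flow fails to preserve horizontal singularities already in the Heisenberg group. This is shown in \cite{Ch}, where the results available in that setting are reviewed. We are thus led to ask:\medskip

{\bf (Q):} without semiconcavity, are singularities still generated at cut points, do they still propagate globally, and do they still carry the topology of the domain?\medskip

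We give a positive answer. Part of our statements require that minimizers do not merge and then continue together:\medskip

\noindent{\bf (NM)} Every point of $\Sigma$ is a cut point.

\begin{theorem}\label{t:prop}
Assume {\rm (H)} and {\rm (U$_0$)}. Let $z_0=(t_0,x_0)$, with $0\le t_0<T$, be a point of $\Sigma$ or a cut point.\\
{\bf (i)} For every $t_1\in\,]t_0,T[$ there is a compact connected set $C$ which contains $z_0$, meets $\{t=t_1\}$, and satisfies $C\setminus\{z_0\}\subset\Sigma\cap\{t>t_0\}$.\\
{\bf (ii)} If {\rm (NM)} holds, there is a continuous path $\zeta(s)$, $s\ge0$, such that $\zeta(0)=z_0$, $\zeta(s)\in\Sigma\cap\{t>t_0\}$ for all $s>0$, and the time component of $\zeta(s)$ tends to $T$ as $s\to\infty$.
\end{theorem}

For the two standard classes of degenerate Hamiltonians this yields a statement about differentiability. We write $D_x^-u$ for the Fr\'echet subdifferential in the space variables.

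\begin{theorem}\label{t:diff}
Let $u_0$ be Lipschitz continuous, and suppose that either\\
{\bf (a)} $H=H(p)$ is convex, superlinear and of class $C^1$, or\\
{\bf (b)} $H=\frac12|\sigma(t,x)^{\top}p|^2+V(t,x)$, where $V$ and the $n\times m$ matrix $\sigma$, of arbitrary rank, have bounded $C^2$ norm.\\
If $0\le t_0<t_1<T$ and $D_x^-u(t_0,x_0)=\emptyset$, then $(t_0,x_0)$ is joined to $\{t=t_1\}$ by a compact connected subset of $\{t\ge t_0\}$ on which $D_x^-u=\emptyset$. In case {\rm (a)}, property {\rm (NM)} holds and this set can be taken to be an arc.
\end{theorem}

Our topological theorem applies to \eqref{cp}, with $\Omega=Q$, and also to the following eikonal problem. Let $(M,d)$ be a complete geodesic metric space which is a topological manifold without boundary. Let $K\subset M$ be closed and nonempty, and put $\Omega=M\setminus K$. The minimizers are now the unit speed shortest paths from $K$ to points of $\Omega$, and $\Sigma$, cut points and (NM) are defined as before. In both settings, the \emph{Aubry set} $\mathcal A$ consists of the points of $\Omega$ lying on a curve that minimizes for all times, that is, on $[0,T[$ or on $[0,\infty[$ respectively.

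\begin{theorem}\label{t:top}
In either setting the following properties hold.\\
{\bf (i)} The inclusion $\Sigma\setminus\mathcal A\subset\Omega\setminus\mathcal A$ induces isomorphisms of the integral Steenrod--Sitnikov homology groups in all degrees. Each component of $\Omega\setminus\mathcal A$ meets $\Sigma$ in a nonempty connected set, and each cut point in $\Omega$ belongs to the closure of $\Sigma$.\\
{\bf (ii)} Under {\rm (NM)}, the set $\Sigma$ is locally path-connected and meets each component of $\Omega\setminus\mathcal A$ in a path-connected set. If in addition $\Omega$ is connected and $\mathcal A=\emptyset$, then $\pi_1(\Sigma)\to\pi_1(\Omega)$ is onto.
\end{theorem}

Part (i) covers every complete sub-Riemannian or sub-Finsler manifold, with no condition on abnormal minimizers. Part (ii) applies whenever shortest paths do not branch. This is so for all strictly convex norms, where $\Sigma$ is the usual medial axis, for Alexandrov spaces with curvature bounded below which are manifolds, and for Carnot groups of step two. General sub-Riemannian geodesics can branch \cite{MR}.

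Two examples show what cannot be improved.

\begin{example}[Homology cannot be replaced by homotopy type]\label{e1}
Let the binary icosahedral group $G$ act on $S^5\subset\R^4\times\R^2$, freely on $S^3\subset\R^4$ and trivially on $\R^2$. The quotient $M=S^5/G$ has curvature at least $1$ in the sense of Alexandrov, so (NM) holds. It is the double suspension of the Poincar\'e sphere $S^3/G$, hence homeomorphic to $S^5$ by the theorem of Edwards and Cannon \cite{Ca}. Take $K=\{[(a,0)]\}$ with $a\in S^3$, so that $\Omega\cong\R^5$ and $\mathcal A=\emptyset$.

The minimizers to $[(x,y)]$ are the images of the great circle arcs from the nearest points of the orbit $Ga\times\{0\}$ to $(x,y)$. If $x=0$, these arcs are permuted transitively by $G$ and give a single minimizer. If $x\ne0$, they give distinct minimizers, and there are several exactly when $[x/|x|]$ lies in the cut locus $Y$ of $[a]$ in $S^3/G$. Thus $\Sigma\cong Y\times\R^2$. Since $Y$ is a deformation retract of the punctured Poincar\'e sphere, $\pi_1(\Sigma)\cong G$ has order $120$. In particular, no deformation of $\Omega$ into $\Sigma$ can preserve $\Sigma$.
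\end{example}

\begin{example}[Local connectedness can fail without (NM)]\label{e2}
Let $P\subset\R^2$ be closed and nonempty. For $(y,r)\in\R^2\times\R$, let $\beta(y,r)$ be the truncation to $[-1,1]$ of $r/\sqrt{|r|+\dist(y,P)}$, with $\beta(y,0)=0$. Take $H=\frac12|p|^2-\beta p_3$ and $u_0=0$. Then $u=0$, and the minimizers are the solutions of $\dot y=0$, $\dot r=-\beta(y,r)$. Backward uniqueness fails exactly on $P\times\{0\}$. Hence $\Sigma=\,]0,T[\,\times P\times\{0\}$, with $P$ arbitrary. We also see that, for a merely continuous $H$, several minimizers may reach a point where $u$ is smooth.
\end{example}

We do not claim that the paths in Theorem \ref{t:prop} are Lipschitz or monotone in time. We also leave open whether $\Sigma$ meets each component of $\Omega\setminus\mathcal A$ in a path-connected set when (NM) fails.

In view of Example \ref{e1}, we cannot push points forward into $\Sigma$. We start instead from the classical observation that the complement of $\Sigma$ can be pulled backward along minimizers. In Section 3 we dualize this deformation, in the spirit of Sitnikov's duality for arbitrary subsets of a sphere \cite{Si}. This produces continua in $\Sigma$.

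The main difficulty is to obtain paths. The usual construction by successive refinement needs completeness, whereas $\Sigma$ is only an $F_\sigma$ set, and the limit may leave it. In Section 4 we overcome this by a descending induction on the dimension of chains, which gives a criterion for path-connectedness of arbitrary subsets of a manifold. Section 5 contains the proofs of Theorems \ref{t:prop} and \ref{t:diff}, and a characterization of the initial points that generate a singular path.

\section{Preliminaries and assumptions}

We treat both settings at once. Let $\Omega$ be a second countable topological manifold of dimension $\nu$, without boundary, and let $h:\Omega\to\,]0,\infty[$ be continuous. For each $z\in\Omega$ we are given a nonempty family $\Gamma(z)$ of continuous curves $\gamma:\,]0,h(z)]\to\Omega$ ending at $z$, with $h(\gamma(s))=s$. We extend them by $\gamma(s)=z$ for $s>h(z)$, and we assume:\medskip

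\noindent{\bf (M1)} If $\gamma\in\Gamma(z)$ and $s<h(z)$, then $\gamma|_{]0,s]}\in\Gamma(\gamma(s))$. Replacing this part of $\gamma$ by any element of $\Gamma(\gamma(s))$ gives an element of $\Gamma(z)$.\medskip

\noindent{\bf (M2)} If $z_j\to z$ and $\gamma_j\in\Gamma(z_j)$, then a subsequence of $\gamma_j$ converges locally uniformly to an element of $\Gamma(z)$.\medskip

For the eikonal problem take $h=\dist(\cdot,K)$. Then (M1) is clear, and (M2) follows from the theorems of Hopf--Rinow and Ascoli.

For \eqref{cp} take $h=t$ and the graphs of the minimizers. Then (M1) is the dynamic programming principle. By (H), $L(t,x,0)\le c_0$ and $L(t,x,v)\ge R|v|-\theta(R)$ for all $R\ge0$. Comparison with constant curves bounds first the length, and then the action, of all minimizers. So their velocities are uniformly integrable and
\begin{equation}\label{modulus}
|\xi(s)-\xi(s')|\le\omega(|s-s'|)
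\end{equation}
for a common continuous modulus $\omega$. The lower semicontinuity of the action and the continuity of $u$ now give (M2), with uniform convergence up to time $0$.

For $A\subset\Omega$ we set
$$
A^+=\{z\in\Omega:\ \text{some }\gamma\in\Gamma(z)\text{ meets }A\},\qquad z^+=\{z\}^+,
$$
and we call $A$ \emph{invariant} if $A^+=A$. By (M1), every $A^+$ is invariant, and so is $\Sigma=\{z:\#\Gamma(z)\ge2\}$. The components of an invariant set are invariant. The cut points in $\Omega$ are those with $z^+=\{z\}$. By (M2), $A^+$ is closed when $A$ is compact. For an open set $N$ we put
$$
N^\flat=\{z:\ z^+\text{ is a compact subset of }N\}.
$$
A diagonal argument shows that $\Omega^\flat=\Omega\setminus\mathcal A$ in our two settings.

\begin{lemma}\label{l:flat}
The set $N^\flat$ is open and invariant. If $A\subset\Omega^\flat$ is compact, so is $A^+$.
\end{lemma}

\begin{proof}
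Invariance is clear. Given $z\in N^\flat$, choose an open set $N'$ with $z^+\subset N'\Subset N$. Suppose that $z_j\to z$ and $z_j^+\not\subset N'$. By (M1), $z_j^+$ meets $\partial N'$ for large $j$. By (M2), so does $z^+$, which is false. Hence $V^+\subset N'$ for some neighbourhood $V$ of $z$, and both assertions follow.
\end{proof}

We need chains whose supports can be arbitrary closed sets. The following facts from sheaf theory are in \cite[Chapters II and V]{Br}. Coefficients are $\Z$ or $\Z_2$. Let $\mathcal I^\bullet$ be Godement's canonical flabby resolution of the orientation sheaf of $\Omega$. A \emph{$k$-chain on} an open set $U$ is a section of $\mathcal C_k=\mathcal I^{\nu-k}$ over $U$, and $\partial$ is the differential. Thus $\mathcal C_k=0$ for $k>\nu$. The support of a chain $c$ is closed in $U$ and contains $\supp\partial c$. We say that $c$ is a chain \emph{in} $A$ if $\supp c\subset A$.

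By Poincar\'e duality, the chains in a closed set $X$ compute the Borel--Moore homology of $X$. For any $A\subset\Omega$, the compactly supported chains in $A$ compute the direct limit of the Steenrod homology of the compact subsets of $A$. This is the Steenrod--Sitnikov homology $H_*(A)$. It agrees with singular homology for manifolds and polyhedra.

A section of $\mathcal I^q$ is, by definition, a possibly discontinuous section of another sheaf. So a chain $c$ can be multiplied by any characteristic function $\one_A$. The product has support in $\overline A\cap\supp c$ and equals $c$ on the interior of $A$. Moreover,
\begin{equation}\label{split}
\partial(\one_Ac)=\one_A\partial c\quad\text{if $A\cap\supp c$ is open and closed in $\supp c$.}
\end{equation}
For the same reason a chain can be extended by zero to a larger open set, and the new support lies in the closure of the old one.

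Finally, since $\Omega$ is metrizable, the restriction of $\mathcal I^\bullet$ to any subset $R$ is again a flabby resolution, and each of its sections extends to $\Omega$ \cite[\S II.9]{Br}.

\section{A deformation lemma}

In this section $S$ is any invariant set containing $\Sigma$. For $z\in R:=\Omega\setminus S$ we denote by $\gamma_z$ the only element of $\Gamma(z)$.

\begin{lemma}\label{l:def}
Let $F$ be a closed invariant set which contains none of the curves $\gamma_z$, $z\in R$, entirely. Let $N\supset F$ be open, and let $c$ be a chain on $\Omega$ with $\supp c\subset F$ and $\supp\partial c\subset S$. Then there is a chain $b$ on $\Omega$ with $\supp b\subset N$ and $\supp(c-\partial b)\subset S$.
\end{lemma}

\begin{proof}
Since $S$ is invariant, $\gamma_z$ lies in $R$. By (M2) and uniqueness, $(z,s)\mapsto\gamma_z(s)$ is continuous. For each $z\in R$, the values $s\le h(z)$ with $\gamma_z(s)\notin F$ form a nonempty interval with left endpoint $0$. As $F$ is closed, a partition of unity gives a continuous function $g$ on $R$ with $0<g\le h$ and $\gamma_z(g(z))\notin F$. The homotopy
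$$
(\lambda,z)\mapsto\gamma_z\big((1-\lambda)h(z)+\lambda g(z)\big),\qquad 0\le\lambda\le1,
$$
deforms $R$ into $R\setminus F$ and preserves $R\setminus F$. So the inclusion $R\setminus F\subset R$ is a homotopy equivalence. Sheaf cohomology with locally constant coefficients is homotopy invariant, hence the cohomology of $R$ with supports in $F\cap R$ vanishes.

Now $c|_R$ is a cocycle with support in $F\cap R$. Thus $c|_R=\partial\beta$, where $\beta$ has support in $F\cap R$. Extend $\beta$ to a chain $b'$ on $\Omega$, and set $b=\one_Ab'$, where $A\subset N$ is a closed neighbourhood of $F$. At points of $F$ the germs of $b$ and $b'$ agree, and at points of $R\setminus F$ both vanish. Hence $b|_R=\beta$, and $c-\partial b$ has zero germ at every point of $R$.
\end{proof}

\begin{theorem}\label{t:hom}
If $O\subset\Omega^\flat$ is open and invariant, then the map $H_*(S\cap O)\to H_*(O)$ is an isomorphism.
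\end{theorem}

\begin{proof}
Let $c$ be a compactly supported chain in $O$ with boundary in $S$. By Lemma \ref{l:flat}, $F=(\supp c)^+$ is a compact subset of $O$. It contains no curve $\gamma_z$ entirely, because $\min_Fh>0$. Lemma \ref{l:def}, with $N\Subset O$, shows that $c$ is trivial in $H_*(O,S\cap O)$. So these relative groups vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:top}(i)]
The isomorphism is Theorem \ref{t:hom} with $S=\Sigma$ and $O=\Omega^\flat$.

Let $O$ be a component of $\Omega^\flat$. Then $H_0(\Sigma\cap O;\Z_2)=\Z_2$, so $\Sigma\cap O\ne\emptyset$. For any two of its points $a,a'$, there is a compactly supported chain $c$ in $\Sigma\cap O$ with $\partial c=[a]+[a']$, where $[a]$ is a cycle generating $H_0(\{a\})$. Since $[a]$ is nonzero in $H_0(O)$, \eqref{split} shows that $a$ and $a'$ lie in the same component of $\supp c$.

Finally, if $N$ is an open neighbourhood of a cut point, then $N^\flat\neq\emptyset$. By Theorem \ref{t:hom}, $N^\flat$ meets $\Sigma$.
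\end{proof}

Under (NM), Theorem \ref{t:hom} can be localized. From now on coefficients are $\Z_2$. We consider the following finite rank property of a set $S\subset\Omega$.\medskip

\noindent{\bf (FR)} Let $V\Subset U$ and $N$ be open, let $X\subset S\cap N\cap U$ be closed in $U$, and let $j\ge1$. Then the restrictions to $V$ of the $j$-cycles on $U$ with support in $X$ form a finite dimensional space, modulo boundaries of chains on $V$ with support in $S\cap N$.

\begin{lemma}\label{l:fr}
Under {\rm (NM)}, the set $\Sigma\cap O$ satisfies {\rm (FR)} for every open set $O$.
\end{lemma}

\begin{proof}
Replacing $N$ by $N\cap O$, we reduce to $S=\Sigma$. Choose $V\Subset V'\Subset U$ and put
$$
X_0=X\cap\overline{V'},\quad X_1=X\cap\partial V',\quad O_0=N^\flat,\quad O_1=(N\setminus\overline V)^\flat.
$$
By (NM), $X_i\subset O_i$. The map $H_j(X_0,X_1)\to H_j(O_0,O_1)$ has finite rank. Indeed, $O_0$ is a Euclidean neighbourhood retract, so the inclusion of the compact pair in the open pair factors through a pair of finite polyhedra.

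A cycle $c$ on $U$ with support in $X$ defines a relative cycle $\one_{V'}c$ of $(X_0,X_1)$. For $c$ in a subspace of finite codimension, this is trivial in $H_j(O_0,O_1)$. By Theorem \ref{t:hom} and the five lemma, it is then trivial in $H_j(\Sigma\cap O_0,\Sigma\cap O_1)$. As $O_1\cap V=\emptyset$, we obtain $c=\partial b$ on $V$, with $b$ in $\Sigma\cap N$.
\end{proof}

\section{A criterion for path-connectedness}

Property (FR) is an analogue, for sets which are not locally compact, of the finiteness conditions of Wilder \cite{W}. The following result is independent of minimizers.

\begin{theorem}\label{t:path}
Let $S$ be any subset of the manifold $\Omega$ satisfying {\rm (FR)}. Then two points of $S$ with the same class in $H_0(S;\Z_2)$ are joined by a path in $S$.
\end{theorem}

Fix a metric on $\Omega$. We call $X\subset S$ \emph{tame} if, for every $x\in X$ and $\epsilon>0$, all points of $X$ close enough to $x$ are joined to $x$ by paths in $S$ of diameter less than $\epsilon$. A chain is tame if its support is. Tameness is a local property. It passes to subsets and to finite unions of relatively closed sets. Hence the tame chains form a subcomplex $\mathcal T$ of the complex of sheaves $\mathcal C^S$ of chains in $S$.

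If $c$ is a tame chain on an open subset of $V$, the path components of $S\cap V$ cut $\supp c$ into relatively open sets. So $c$ is the locally finite sum of its countably many nonzero parts in these components, and \eqref{split} applies to any union of them.

We shall prove that
\begin{equation}\label{exact}
\mathcal C^S/\mathcal T\text{ is exact in every degree }k\ge1.
\end{equation}
All the sheaves of chains below are modules over the flabby sheaf of all $\Z_2$-valued functions, so they are soft. In particular, sections of their quotients lift, also with compact supports. We use a standard consequence of softness.

\begin{lemma}\label{l:glue}
Let $\mathcal E$ be a complex of soft sheaves on a manifold, zero in degrees above $\nu$ and exact in degrees above $k$. A section $c$ of $\mathcal E_k$ which is locally a boundary is the boundary of a global section. The latter can be taken with compact support if $c$ has compact support.
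\end{lemma}

\begin{proof}
The sheaves $\mathcal B_j=\partial\mathcal E_{j+1}$ vanish for $j\ge\nu$. For $j\ge k$ they fit into exact sequences $0\to\mathcal B_{j+1}\to\mathcal E_{j+1}\to\mathcal B_j\to0$. By descending induction they are soft. So these sequences remain exact on sections and on compactly supported sections.
\end{proof}

We prove \eqref{exact} by descending induction, the case $k>\nu$ being trivial. \emph{Fix $k\ge1$ and assume exactness in all degrees above $k$.} By Lemma \ref{l:glue}, on any open set,
\begin{equation}\label{ind}
\begin{gathered}
\text{a tame cycle of degree at least $k$ which bounds a chain in $S$}\\
\text{also bounds a tame chain.}
\end{gathered}
\end{equation}
In the next two lemmas, $Z\subset S$ is nonempty and closed in $\Omega$, and $N_m=\{\dist(\cdot,Z)<1/m\}$. The first lemma says that a tame cycle can be removed near $Z$, unless it is joined to $Z$ by a path.

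\begin{lemma}\label{l:access}
Let $W\subset V$ be open, and let $P$ be a union of path components of $S\cap V$ which do not meet $Z$. Let $j\ge k$, and let $c$ be a tame $j$-cycle on $W\setminus Z$ with support in $P$. Then every $z\in Z\cap W$ has a neighbourhood $W^*$ such that, on $W^*\setminus Z$, the cycle $c$ bounds a tame chain in $P$.
\end{lemma}

\begin{proof}
For open $W\subset V$, let $\mathcal E(W)$ consist of the tame chains on $W\setminus Z$ with support in $P$, modulo those vanishing near $Z\cap W$. This is a complex of soft sheaves on $V$, with zero stalks off $Z$. We must show that it is exact in each degree $j\ge k$. By a second descending induction, we may assume exactness above $j$.

For a cycle $c$ as in the statement, let $B(c)\subset Z\cap W$ be the set of points where $c$ is not locally a boundary in $\mathcal E$.\smallskip

\emph{Claim. If $z\in B(c)$ and $W_1\Subset W$ is an open neighbourhood of $z$, then $B(\one_{P_1}c|_{W_1\setminus Z})\neq\emptyset$ for some path component $P_1$ of $S\cap W_1$.}\smallskip

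Suppose not. Write $c=\sum_ic_i$ on $W_1\setminus Z$, according to the path components of $S\cap W_1$, adding zero terms if the sum is finite. By Lemma \ref{l:glue}, there are tame chains $b_i$ on $W_1\setminus Z$ such that $e_i=c_i-\partial b_i$ vanishes near $Z\cap W_1$. After multiplication by a characteristic function, we may assume that $b_i$ is a chain in $N_i$. Each $e_i$ is a cycle on the whole of $W_1$. The supports of the $b_i$, and those of the $e_i$, form locally finite families in $W_1\setminus Z$.

Choose open sets with $z\in W''\Subset W'\Subset W_1$. For each $m$ there is an index $i_m$ such that
$$
X_m=W'\cap\Big(Z\cup\bigcup_{i\ge i_m}\supp e_i\Big)\subset S\cap N_m,
$$
and $X_m$ is closed in $W'$. By (FR), the $e_i$ with $i\ge i_m$ span a finite dimensional space on $W''$, modulo boundaries of chains in $S\cap N_m$. In this space, the spans of the tails $\{e_i:i\ge l\}$ decrease with $l$, so they stabilize. Increasing $i_m$, we may assume that they are constant for $l\ge i_m$, and that $i_1<i_2<\cdots$.

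Starting with $g_0=0$, we can therefore write recursively, on $W''$,
$$
g_{m-1}+\sum_{i_m\le i<i_{m+1}}e_i=\partial d_m+g_m,
$$
where $d_m$ is a chain in $S\cap N_m$, and $g_m$ is a finite sum of cycles $e_i$ with $i\ge i_{m+1}$. On $W''\setminus Z$ the sum $\sum d_m$ is locally finite, and $g_m$ vanishes on any given compact set for large $m$. Hence, on $W''\setminus Z$,
$$
c=\sum_{i<i_1}e_i+\partial\Big(\sum_md_m+\sum_ib_i\Big).
$$
The first sum vanishes on a neighbourhood $W^*\subset W''$ of $z$. By \eqref{ind}, $c$ bounds a tame chain $b$ on $W^*\setminus Z$. By \eqref{split}, it also bounds $\one_Pb$. This contradicts $z\in B(c)$ and proves the claim.\smallskip

Suppose now that $B(c)\ne\emptyset$. Iterating the claim gives open sets $W_1\Supset W_2\Supset\cdots$ which meet $Z$ and whose diameters tend to zero. It also gives path components $P_m$ of $S\cap W_m$ such that $\one_{P_m}\cdots\one_{P_1}c\neq0$. Thus $P_1$ meets $P$ and $P_{m+1}$ meets $P_m$, which implies $P\supset P_1\supset P_2\supset\cdots$.

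The sets $W_m$ shrink to a point $z^*\in Z\cap V$. Pick $x_m\in P_m$, and join $x_m$ to $x_{m+1}$ inside $P_m$. Together with $z^*$, these paths form a path in $S\cap V$ from $P$ to $Z$, a contradiction.
\end{proof}

Let $\rho(x)\in[0,\infty]$ be the infimum of the diameters of the paths in $S$ from $x$ to $Z$.

\begin{lemma}\label{l:prune}
Let $c$ be a tame $k$-cycle on $\Omega\setminus Z$. There is a tame chain $b$ on $\Omega\setminus Z$ such that $\rho(x)\to0$ whenever $x\in\supp(c-\partial b)$ tends to a point of $Z$.
\end{lemma}

\begin{proof}
Let $\mathcal R^\infty(W)$ consist of all tame chains on $W\setminus Z$. For $0<s<\infty$, let $\mathcal R^s(W)$ consist of those for which each point of $Z\cap W$ has a neighbourhood where the supremum of $\rho$ over the support is less than $s$. We first show that $\mathcal R^s/\mathcal R^{s'}$ is exact in degrees $j\ge k$, for $0<s'<s\le\infty$.

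Only the stalks at points $z\in Z$ matter. Let $e$ be a germ in $\mathcal R^s_j$ with $\partial e\in\mathcal R^{s'}$. We can choose an open neighbourhood $V$ of $z$, of small diameter $r$, and nonnegative numbers $\alpha<s-r$ and $\alpha'<s'-r$, such that in $V\setminus Z$
$$
\rho\le\alpha\ \text{ on }\supp e,\qquad\rho\le\alpha'\ \text{ on }\supp\partial e.
$$
(For $s=\infty$, omit the conditions involving $\alpha$.) Let $P$ be the union of the path components of $S\cap V$ which meet $\supp e$ but do not meet $Z\cup\supp\partial e$. Then $\one_Pe$ is a cycle. By Lemma \ref{l:access}, it bounds near $z$ a tame chain in $P$. This chain belongs to $\mathcal R^s$, because $\rho\le\alpha+r$ on $P$. On the support of $e-\one_Pe$ we have $\rho\le\alpha'+r<s'$. This proves exactness.

Put $s_0=\infty$, $s_m=1/m$ for $m\ge1$, and $c^{(0)}=c$. Lemma \ref{l:glue} gives recursively $b_m\in\mathcal R^{s_m}(\Omega)$ such that
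$$
c^{(m+1)}:=c^{(m)}-\partial b_m\in\mathcal R^{s_{m+1}}(\Omega).
$$
Only the germs of $b_m$ along $Z$ matter here. So, for $m\ge1$, we may cut $b_m$ off in such a way that $\supp b_m\subset N_m\cap\{\rho<1/m\}$. Then $b=\sum b_m$ is locally finite on $\Omega\setminus Z$. The identity $c-\partial b=c^{(m)}-\partial\sum_{l\ge m}b_l$ shows that $\rho<1/m$ on $\supp(c-\partial b)$ near $Z$.
\end{proof}

\begin{proof}[Proof of \eqref{exact} in degree $k$]
Let $c$ be a $k$-chain in $S$ with tame boundary, defined on an open set. Our hypotheses pass to open subsets, so we may take this set to be $\Omega$. We modify $c$ by boundaries of chains in $S$ until it is tame.\smallskip

\emph{Step 1: choice of the chain.} Let $Z_0\subset\supp c$ be the closed set of points where $c$ is not locally a boundary in $\mathcal C^S/\mathcal T$. Put $Y=\supp\partial c$ and $Z=Z_0\cup Y\subset S$. These sets are unaffected by our modifications.

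By Lemma \ref{l:glue}, there is a chain $b$ on $\Omega\setminus Z_0$, with support in $S$, such that $c-\partial b$ is tame there. Its extension by zero has support in $\supp b\cup Z_0\subset S$. So we may assume that $c$ is tame off $Z_0$, and we are done if $Z$ is empty. Otherwise we apply Lemma \ref{l:prune} to the restriction of $c$ to $\Omega\setminus Z$, and extend the resulting chain by zero in the same way. After this modification, the closed set $X=\supp c\cup Z\subset S$ satisfies
\begin{equation}\label{X}
X\setminus Z\text{ is tame},\qquad\rho(x)\to0\ \text{ as }x\in X\text{ tends to a point of }Z.
\end{equation}
We shall show that $X$ is tame.\smallskip

\emph{Step 2: small continua.} Let $z\in Z$, and let $D$ be a compact neighbourhood of $z$. We claim that, for all $z'\in Z_0$ close enough to $z$, the component of $z'$ in $X\cap D$ meets $Y\cup\{z\}$.

Otherwise there are points $z_i\in Z_0$ tending to $z$ whose components avoid $Y\cup\{z\}$. Components are closed, so we may assume that these are distinct. We may also assume that all $z_i$ lie in an open set $V\Subset\operatorname{int}D$. For any $m$, there are disjoint open and closed subsets $A_1,\dots,A_m$ of $X\cap D$ with $z_i\in A_i$ and $A_i\cap Y=\emptyset$. By \eqref{split}, the chains $\one_{A_i}c$ are cycles on $\operatorname{int}D$, with support in $X$.

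By (FR), if $m$ is large, some nonempty sum $\sum_{i\in I}\one_{A_i}c$ bounds on $V$ a chain in $S$. For $i\in I$ this sum equals $c$ near $z_i$, which contradicts $z_i\in Z_0$.\smallskip

\emph{Step 3: routes.} An \emph{$\epsilon$-link} is a pair of points of $Z$, together with a continuum in $X$ of diameter less than $\epsilon$ containing both. An \emph{$\epsilon$-route} is a finite succession of paths in $S$ and $\epsilon$-links, with matching ends.

Let $x\in X$, let $W$ be a neighbourhood of $x$, and let $\epsilon>0$. Then every $x'\in X$ close enough to $x$ is joined to $x$ by an $\epsilon$-route in $W$. For $x\notin Z$ this follows from \eqref{X}. For $x\in Z$, we first use \eqref{X} to join $x'$ to a point of $Z$ by a small path. If this point is not in $Y$, Step 2 gives a small link from it to $x$ or to a point of $Y$. Finally, $Y$ is closed and tame, so points of $Y$ close enough to $x$ are joined to $x$ by small paths.

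By connectedness, any two points of a continuum $C\subset X$ are joined by an $\epsilon$-route in any neighbourhood of $C$, for any $\epsilon>0$.\smallskip

\emph{Step 4: paths.} Take an $\epsilon$-link with continuum $C$, and suppose that the $2\epsilon$-neighbourhood of $C$ is relatively compact. Put $\epsilon_m=2^{-m}\epsilon$. Starting from this link, replace recursively each $\epsilon_m$-link by an $\epsilon_{m+1}$-route with the same ends, lying within distance $\epsilon_m$ of its continuum. The paths already constructed are kept.

We parametrize on $[0,1]$, subdividing the interval of a link whenever it is replaced, so that the links of stage $m$ have intervals of length at most $2^{-m}$. Everything descending from a link of stage $m$ lies within $2\epsilon_m$ of its continuum, hence in a set of diameter at most $5\epsilon_m$. The construction therefore converges uniformly to a continuous path joining the two given points.

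A parameter either belongs to a path at some finite stage, or lies in the interval of a link at every stage. In the second case its image is a limit of points of $Z$, so it belongs to the closed set $Z\subset S$. Hence the limit path lies in $S$, and its diameter is at most $5\epsilon$. Together with Step 3, this shows that $X$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:path}]
Let $c$ be a compactly supported chain in $S$ with $\partial c=[a]+[a']$. Its boundary is tame. By \eqref{exact} and Lemma \ref{l:glue}, there is a compactly supported tame chain $c'$ with the same boundary. Let $P$ be the path component of $a$ in $S$. If $a'\notin P$, then $\partial(\one_Pc')=[a]$ by \eqref{split}. This is impossible, since $[a]\ne0$ in $H_0(\Omega)$.
\end{proof}

Combining Theorem \ref{t:hom}, Lemma \ref{l:fr} and Theorem \ref{t:path}, we obtain the following.

\begin{theorem}\label{t:conn}
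Assume {\rm (NM)}. If $O\subset\Omega^\flat$ is nonempty, open, connected and invariant, then $\Sigma\cap O$ is nonempty and path-connected.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:top}(ii)]
Theorem \ref{t:conn} applies to the components of $\Omega^\flat$. If $N$ is an open neighbourhood of $z\in\Sigma$, it also applies to the component of $N^\flat$ containing $z$. This gives local path-connectedness.

Suppose that $\Omega=\Omega^\flat$ is connected. The lifts of the curves to the universal cover satisfy (M1), (M2) and (NM). By (M2), the portions beyond $z$ of the curves through a point $z$ form a compact family. So the sets $\tilde z^+$ in the cover are compact. By Theorem \ref{t:conn}, the preimage of $\Sigma$ is path-connected, which means that $\pi_1(\Sigma)\to\pi_1(\Omega)$ is onto.
\end{proof}

\begin{remark}
Under (NM), the set of cut points in $\Omega$ is invariant and contains $\Sigma$, and the proof of Lemma \ref{l:fr} applies to it. Hence Theorem \ref{t:top} then holds for the cut locus as well.
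\end{remark}

\section{Generation and propagation of singularities}

We return to \eqref{cp}, under (H) and (U$_0$). For $z=(t,x)\in[0,T[\,\times\R^n$, let $\tau(z)\ge t$ be the supremum of the final times of the minimizers through $z$, with $\tau(z)=t$ if there is none. By compactness of minimizers, $\tau$ is upper semicontinuous. The cut points are those with $\tau(z)=t$.

\begin{proof}[Proof of Theorem \ref{t:prop}]
(i) On $Q'=\,]t_0,T[\,\times\R^n$, the restrictions of the minimizers satisfy (M1) and (M2) with $h=t-t_0$, and Section 3 applies to $S=\Sigma\cap Q'$. Let $F$ be the set of $(t,x)\in Q'$ reached by a minimizer with $\xi(s)=x_0$ for some $s\in[t_0,t]$. This set is closed in $Q'$, is invariant, and contains $\ell=\,]t_0,T[\,\times\{x_0\}$. By \eqref{modulus},
$$
F\subset N:=\{(t,x)\in Q':\ |x-x_0|<\omega(t-t_0)+t-t_0\}.
$$
A minimizer that lies in $F$ at all times after $t_0$ must therefore pass through $z_0$. This is impossible if $z_0$ is a cut point. If $z_0\in\Sigma$, such a minimizer ends in $\Sigma$. In both cases $F$ satisfies the hypothesis of Lemma \ref{l:def}. So the fundamental cycle of $\ell$ is homologous, through a chain in $N$, to a $1$-cycle $c$ on $Q'$ with support in $\Sigma\cap N$.

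The time projection is proper on $\overline N\cap Q'$. Hence a $1$-cycle in this set has a degree in the Borel--Moore group $H_1^{BM}(]t_0,T[;\Z_2)=\Z_2$, and the degree can be computed over any open subinterval. The degree of $\ell$, and thus of $c$, is $1$.

Consider the compact set $X=\{z_0\}\cup(\supp c\cap\{t\le t_1\})$, and let $C$ be the component of $z_0$ in $X$. If $C$ did not meet $\{t=t_1\}$, neither would some open and closed subset $A$ of $X$ containing $z_0$. By \eqref{split}, $\one_Ac$ would be a cycle equal to $c$ for $t$ near $t_0$ and to zero for $t>t_1$. Its degree would be both $1$ and $0$. So $C$ has the required properties.\smallskip

(ii) By (NM), $z_0$ is a cut point, so $\tau(z)\to t_0$ as $z\to z_0$. By \eqref{modulus}, for each $r>0$ the set $(B_r(z_0)\cap Q')^\flat$ contains a half ball $B_\delta(z_0)\cap Q'$. Let $O_r$ be the component containing this half ball. The sets $\Sigma\cap O_r$ are nested and shrink to $z_0$. By Theorem \ref{t:conn} they are nonempty and path-connected. Joining points chosen in $\Sigma\cap O_{r/j}$, $j\ge1$, we see that $\{z_0\}\cup(\Sigma\cap O_r)$ is path-connected.

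Together with Theorem \ref{t:top}(ii), this shows that $\{z_0\}\cup(\Sigma\cap Q')$ is locally path-connected. Its connected subset $C$ thus lies in a single path component. We obtain an arc from $z_0$ to a point of $\Sigma\cap\{t=t_1\}$, lying in $\Sigma\cap Q'$ except for its origin. We repeat the construction from this point, along times $t_j\uparrow T$, and concatenate the arcs.
\end{proof}

The same argument identifies the initial points at which a singular path begins. This answers, for paths, the question posed in \cite{ACS} for generalized characteristics.

\begin{theorem}\label{t:gen}
Assume {\rm (NM)}, and let $y_0\in\R^n$. The following are equivalent.\\
{\bf (i)} Some path in $\Sigma$ tends to $(0,y_0)$.\\
{\bf (ii)} Some path in $Q$ tends to $(0,y_0)$, and $\tau$ tends to $0$ along it.
\end{theorem}

\begin{proof}
Since $\tau=t$ on $\Sigma$, (i) implies (ii). Conversely, by \eqref{modulus}, a tail of the path in (ii) lies in one component $O_r$ of $(B_r(0,y_0)\cap Q)^\flat$, for each $r>0$. These components are nested. Theorem \ref{t:conn} then gives a path in $\Sigma$ tending to $(0,y_0)$, as in the previous proof.
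\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diff}]
In both cases (H) holds, and the continuity of $u$ is classical. We first check the following property.\smallskip

$(*)$ \emph{If $t>0$ and $p\in D_x^-u(t,x)$, then $(t,x)$ is reached by a unique minimizer $\xi$, and $D_x^-u(s,\xi(s))\ne\emptyset$ for all $s\in[0,t]$.}\smallskip

In case (a), $L$ is finite and strictly convex, so minimizers are straight lines. With (M1), this gives (NM). If $v$ is the velocity of a minimizer $\xi$ to $(t,x)$, then for all $y\in\R^n$
\begin{align*}
u(t,x+y)-u(t,x)&\le tL(v+y/t)-tL(v),\\
u(t,x+y)-u(t,x)&\le u(s,\xi(s)+y)-u(s,\xi(s)).
\end{align*}
The first inequality gives $p\in\partial L(v)$, that is, $v=DH(p)$. The second gives $p\in D_x^-u(s,\xi(s))$.

In case (b), \eqref{value} is the value function of the control system $\dot\xi=\sigma(s,\xi)w$, with running cost $\frac12|w|^2-V$. Let $\xi$ be a minimizer to $(t,x)$ with optimal control $w$. Let $\phi\in C^1$ touch $u(t,\cdot)$ from below at $x$, with $D\phi(x)=p$. Denote by $E_s(y,w')$ and $J_s(y,w')$ the endpoint and the cost of the trajectory on $[s,t]$ that starts from $y$ with control $w'$. Near $(\xi(s),w)$ we have
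$$
\phi(E_s(y,w'))-J_s(y,w')\le u(s,y),
$$
with equality at $(\xi(s),w)$. Taking $w'=w$ gives a $C^1$ function touching $u(s,\cdot)$ from below at $\xi(s)$. Taking $s=0$ and $y=\xi(0)$ shows that $w$ locally minimizes $J_0-\phi(E_0)$, with free endpoint. By the maximum principle, $\xi$ is the projection of the solution of the Hamiltonian system with final value $(x,p)$. So $\xi$ is unique, and $(*)$ is proved.

Now let $z_0=(t_0,x_0)$ satisfy $D_x^-u(z_0)=\emptyset$. By $(*)$, $D_x^-u$ is empty on $\Sigma$, and also at all later points of any minimizer through $z_0$. If one of these minimizers reaches time $t_1$, its graph on $[t_0,t_1]$ is the required arc.

Otherwise, by compactness, either $z_0$ is a cut point, and we put $z_1=z_0$, or some minimizer through $z_0$ has maximal final time, and we let $z_1$ be its endpoint. By (M1), $z_1$ is a cut point. We follow the minimizer from $z_0$ to $z_1$ and apply Theorem \ref{t:prop} at $z_1$. In case (a) the resulting path contains an arc from $z_0$ to $\{t=t_1\}$.
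\end{proof}

\end{document}
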